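\documentclass[conference,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm,cite}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\A}{\mathsf{A}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\vc}{\bm{c}}
\newcommand{\vs}{\bm{s}}
\newcommand{\vu}{\bm{u}}
\newcommand{\vv}{\bm{v}}
\newcommand{\vz}{\bm{z}}
\newcommand{\vZ}{\bm{Z}}
\newcommand{\hP}{\hat{P}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\Phon}{P_{e,\mathrm{hon}}}
\newcommand{\PmalA}{P_{e,\mathrm{mal}\,\A}}
\newcommand{\PmalB}{P_{e,\mathrm{mal}\,\B}}

\begin{document}

\title{A Short Proof of the Feasibility Theorem for Adversary Identification in Byzantine Multiple Access Channels}
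\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the two-user multiple access channel in which one user may be byzantine and the receiver must either recover the honest user's message or name the culprit. Sangwan, Bakshi, Dey and Prabhakaran showed that deterministic codes achieve positive rates for both users exactly when the channel is not spoofable. We give a short, elementary proof of their theorem. The decoder examines messages three at a time and strikes out one of the three. The only requirement on the codebook is that any six codewords have a nearly uniform joint empirical distribution. The Cauchy--Schwarz inequality then shows that no attack can endanger more than a constant number of messages. The proof uses no information measures, no counting of type classes and no union bound over attacks.
\end{abstract}

\section{Introduction}\label{sec:intro}
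A receiver that serves several devices over one wireless channel cannot always trust all of them. If a device has been taken over, the receiver would like either to recover the data of the others or to learn which device to disconnect. Over which channels can this be done?

Sangwan, Bakshi, Dey and Prabhakaran \cite{SBDP21} formulated this question for the two-user Multiple Access Channel (MAC) and answered it. The obstruction, which they call \emph{spoofability}, is an ambiguity among three messages, two of one user and one of the other. Under suitable attacks, the channel output has the same distribution whichever of the three was sent honestly. It is easy to see that this prevents communication. The substance of their theorem is that, in its absence, both users can communicate at positive rates with deterministic codes.

The proof in \cite{SBDP21} extends the method of Csisz\'ar and Narayan \cite{CN88} for the arbitrarily varying channel (AVC). Its main burden is that one codebook must withstand exponentially many attack sequences. To this end, five counting properties of a random codebook are each shown to fail with doubly exponentially small probability. These properties then feed a type-by-type analysis of a decoder built from divergence and mutual information tests.

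We prove the whole theorem from two observations.
\begin{enumerate}
\item For a non-spoofable channel, three compact sets of distributions, one for each of three competing messages, have no common point. The empirical distribution seen by the decoder is therefore far from one of them, and the corresponding message can be struck out.
\item To have a real chance of getting the transmitted message struck out, the attack must be correlated with a certain vector attached to that message. For a typical codebook these vectors are almost orthogonal, and one sequence can be correlated with only a bounded number of almost orthogonal vectors.
\end{enumerate}
The second observation is a deterministic statement about all attacks at once. This is why ordinary exponential concentration is enough.

\paragraph*{Related works}
The theorem also appears in the journal version \cite[Theorem~4]{SBDP23}, again with a code in the style of \cite{CN88}, and it is restated in the survey \cite{CDS26}. We know of no proof by a different method. We take from \cite{SBDP21} the converse argument, the choice of which triples of messages to compare, and the rule that turns two lists of surviving messages into an output. The averaging step in Lemma~\ref{lem:empty} is used in both \cite{CN88} and \cite{SBDP21}.

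The closest precedent for our decoder is due to Kosut and Kliewer \cite{KK18}. They decode a point-to-point AVC by a separate test for each pair of codewords, and they justify the test by compactness. Our decoder is a three-way version of this idea. Their codebook analysis, like that of \cite{CN88}, combines a martingale-type bound with a union bound over state sequences. A test that only has to rule out one of several hypotheses is known as an exclusion or antidistinguishability test; see, e.g., \cite{MNW23}. Our codebook condition is almost six-wise independence in the sense of Naor and Naor \cite{NN93}. The way we count almost orthogonal vectors is a classical variant of Bessel's inequality, familiar from geometric proofs of the Johnson bound \cite[Ch.~3]{Gur04}. The only outside result that we invoke is Hoeffding's inequality.

\section{System Model}\label{sec:model}
\paragraph*{Notation}
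Bold letters denote words of length $n$, and $\vs(t)$ is the $t$-th letter of $\vs$. The joint empirical distribution of words $\bm w_1,\dots,\bm w_r$ is
\[
\hP_{\bm w_1,\dots,\bm w_r}(a_1,\dots,a_r)=\frac1n\sum_{t=1}^n\ind{\bm w_1(t)=a_1,\dots,\bm w_r(t)=a_r}.
\]
We write $\mathsf{Unif}(\cA)$ for the uniform distribution on $\cA$. For a compact set $\cK$ of distributions, $d(P,\cK)=\min_{P'\in\cK}\|P-P'\|_\infty$. Hoeffding's inequality \cite{Hoe63} states that the average $\bar B$ of $n$ independent $\{0,1\}$-valued random variables, not necessarily identically distributed, satisfies
\begin{equation}\label{eq:hoeffding}
\mathbb P\big(|\bar B-\mathbb E\bar B|\ge\tau\big)\le 2e^{-2n\tau^2}\qquad(\tau>0).
\end{equation}

The model is that of \cite{SBDP21}. Users $\A$ and $\B$ share a memoryless channel $W(z|x,y)$ with finite input alphabets $\cX$, $\cY$ and finite output alphabet $\cZ$. Put $q=\max\{|\cX|,|\cY|\}$. At most one user is malicious. It may send any word, and it knows the code but not the other user's message.

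\begin{defn}[Adversary identifying code]
An $(N_\A,N_\B,n)$ code has message sets $\cM_\A$, $\cM_\B$ of sizes $N_\A$, $N_\B$ and deterministic maps
\[
f_\A:\cM_\A\to\cX^n,\qquad f_\B:\cM_\B\to\cY^n,\qquad \phi:\cZ^n\to(\cM_\A\times\cM_\B)\cup\{\mathbf a,\mathbf b\}.
\]
The outputs $\mathbf a$ and $\mathbf b$ accuse users $\A$ and $\B$, respectively.
\end{defn}

If $\A$ honestly sends $i$, or $\B$ honestly sends $k$, the outputs acceptable to that user are
\[
\cG_\A(i)=(\{i\}\times\cM_\B)\cup\{\mathbf b\},\qquad \cG_\B(k)=(\cM_\A\times\{k\})\cup\{\mathbf a\}.
\]
The error probabilities under attack are
\begin{align*}
\PmalB&=\max_{\vs\in\cY^n}\frac1{N_\A}\sum_{i\in\cM_\A}W^n\big(\{\vz:\phi(\vz)\notin\cG_\A(i)\}\,\big|\,f_\A(i),\vs\big),\\
\PmalA&=\max_{\vs\in\cX^n}\frac1{N_\B}\sum_{k\in\cM_\B}W^n\big(\{\vz:\phi(\vz)\notin\cG_\B(k)\}\,\big|\,\vs,f_\B(k)\big).
\end{align*}
By averaging, they also bound the error under any random attack that is independent of the honest user's message. Let $\Phon$ be the probability that $\phi$ fails to return the transmitted pair when both users honestly send independent uniform messages. The \emph{probability of error} of the code is $P_e=\max\{\Phon,\PmalA,\PmalB\}$. Honest behaviour is one particular random attack, and $\cG_\A(i)\cap\cG_\B(k)=\{(i,k)\}$. Hence
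\begin{equation}\label{eq:honest}
\Phon\le\PmalA+\PmalB .
\end{equation}

\begin{defn}[Capacity region]
A pair $(R_\A,R_\B)$ is \emph{achievable} if there are $(\lfloor2^{nR_\A}\rfloor,\lfloor2^{nR_\B}\rfloor,n)$ codes with $P_e\to0$ as $n\to\infty$. The \emph{capacity region} $\cC$ is the closure of the set of achievable pairs.
\end{defn}

\section{Feasibility of communication with adversary identification}\label{sec:feasibility}
\begin{defn}[Spoofability \cite{SBDP21}]
The MAC $W$ is \emph{$\A$-spoofable} if there are channels $Q$ from $\cX\times\cY$ to $\cY$ and $Q'$ from $\cX\times\cX$ to $\cX$ such that, for all $x,x',y,z$,
\begin{equation}\label{eq:spoof}
\sum_{s\in\cY}Q(s|x',y)W(z|x,s)=\sum_{s\in\cY}Q(s|x,y)W(z|x',s)=\sum_{s\in\cX}Q'(s|x,x')W(z|s,y).
\end{equation}
It is \emph{$\B$-spoofable} if the same holds with the users interchanged, and \emph{spoofable} if it is $\A$- or $\B$-spoofable.
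\end{defn}

In the three expressions of \eqref{eq:spoof}, the honest input is $x$, $x'$ and $y$ in turn. Each time, the attacker produces its letter $s$ from the other two.

\begin{thm}[{\cite[Theorem~1]{SBDP21}}]\label{thm:main}
If $W$ is $\A$-spoofable (resp.\ $\B$-spoofable), every code with $N_\A\ge2$ (resp.\ $N_\B\ge2$) has $P_e\ge1/6$. If $W$ is not spoofable, then $\cC$ has non-empty interior.
\end{thm}

\begin{remark}
The constant stated in \cite{SBDP21} is $1/12$. The same attack gives $1/6$ when ordered pairs of messages are counted.
\end{remark}

The proof is in Appendices~\ref{app:proof} and~\ref{app:codebook}. Here we define the decoder and the property that we need from the codebook. Number the messages so that $\cM_\A$ and $\cM_\B$ partition $\cM=\{1,\dots,N\}$, where $N=N_\A+N_\B$. Let $\vc_m$ be the codeword of $m\in\cM$, and let $\cA_m$ be its alphabet, $\cX$ or $\cY$.

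An \emph{$\A$-triple} is a tuple $(m_1,m_2,m_3)$ with $m_1<m_2$ in $\cM_\A$ and $m_3\in\cM_\B$. To its three positions we attach sets $\cK_1,\cK_2,\cK_3$ of distributions on $\cX\times\cX\times\cY\times\cZ$. They consist of the distributions of the following forms:
\begin{equation}\label{eq:sets}
\begin{aligned}
\cK_1:\quad P(x,x',y,z)&=\frac1{|\cX|}\sum_{s\in\cY}\mu_1(x',y,s)\,W(z|x,s),\\
\cK_2:\quad P(x,x',y,z)&=\frac1{|\cX|}\sum_{s\in\cY}\mu_2(x,y,s)\,W(z|x',s),\\
\cK_3:\quad P(x,x',y,z)&=\frac1{|\cY|}\sum_{s\in\cX}\mu_3(x,x',s)\,W(z|s,y).
\end{aligned}
\end{equation}
Here $\mu_r$ ranges over all joint distributions of its three arguments, so each $\cK_r$ is compact. In words, $\cK_r$ says that the $r$-th letter is the honest input, and that it is uniform and independent of the other two letters and the attack letter taken together. We define \emph{$\B$-triples} and their three sets by interchanging the users.

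\paragraph*{Decoder}
On receiving $\vz$, consider every triple $(m_1,m_2,m_3)$ of either kind, and \emph{strike out} the member $m_r$ for which
\[
d\big(\hP_{\vc_{m_1},\vc_{m_2},\vc_{m_3},\vz},\,\cK_r\big)
\]
is largest, taking the smallest $r$ in case of a tie. Let $D_\A\subseteq\cM_\A$ and $D_\B\subseteq\cM_\B$ be the sets of messages that no triple strikes out. Every triple loses a member, so if $D_\A$ and $D_\B$ are both non-empty, then both are singletons. We may therefore define
\begin{equation}\label{eq:decoder}
\phi(\vz)=\begin{cases}
(i,k)&\text{if }D_\A=\{i\}\text{ and }D_\B=\{k\},\\
\mathbf a&\text{if }D_\A=\emptyset,\\
\mathbf b&\text{if }D_\A\ne\emptyset\text{ and }D_\B=\emptyset.
\end{cases}
\end{equation}
If $i\in D_\A$ then $\phi(\vz)\in\cG_\A(i)$, and if $k\in D_\B$ then $\phi(\vz)\in\cG_\B(k)$. Thus \emph{an honest user suffers an error only if its own message is struck out}. This will be unlikely when its codeword looks independent of the attack and any two other codewords taken together.

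\begin{defn}[Exposed message]
Let $\gamma>0$. A word $\vs\in\cX^n\cup\cY^n$ \emph{$\gamma$-exposes} the message $m$ if, for some $k,l\in\cM\setminus\{m\}$,
\begin{equation}\label{eq:exposed}
\big\|\hP_{\vc_m,\vc_k,\vc_l,\vs}-\mathsf{Unif}(\cA_m)\times\hP_{\vc_k,\vc_l,\vs}\big\|_\infty>\gamma .
\end{equation}
\end{defn}

An attacker may well expose a few messages, for instance by imitating their codewords. Lemma~\ref{lem:codebook} gives codebooks of positive rate in which no word exposes more than $6q/\gamma^2$ messages, however large $n$ is.

\section{An example and comparison with the earlier proof}
\subsection{The binary erasure MAC}
Let $\cX=\cY=\{0,1\}$, and let the output be the real sum of the inputs. This channel, studied in \cite{SBDP21}, shows why the decoder looks at three messages. The law of $(X,X',Y,X+X')$, for independent uniform bits $X,X',Y$, lies in $\cK_1\cap\cK_2$. It describes the attack in which $\B$ sends a codeword of $\A$. However, under every law in $\cK_1\cap\cK_2$, the event $X\ne X'$ has probability $1/2$ and forces $Z=1$. Under every law in $\cK_3$, the conditional probability of $Z=1$ given $(X,X')$ is $1/2$. So the three sets have no common point, and an output that fits two messages of $\A$ rules out every message of $\B$.

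\subsection{Comparison with the earlier proof}
In \cite{SBDP21}, a message is retained if there is one attack sequence with which it passes a divergence test and two families of conditional mutual information tests. That this rule is unambiguous is shown by a chain of estimates based on Pinsker's inequality. Our decoder treats each triple separately and is unambiguous by construction. Non-spoofability enters only through Lemma~\ref{lem:empty}, which involves no approximation. The five codebook properties of \cite[Appendix~B]{SBDP21} are replaced by Lemma~\ref{lem:codebook}, and the error analysis over joint types is replaced by one application of \eqref{eq:hoeffding}.

The positive rates obtained in this way are small. They suffice for Theorem~\ref{thm:main}, but they do not give the separate inner bound on $\cC$ that \cite{SBDP21} derives from its finer codebook estimates.

\appendices
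\section{Proof of Theorem~\ref{thm:main}}\label{app:proof}
We begin with the converse, following \cite{SBDP21}. By symmetry it is enough to treat user $\A$.

\begin{lemma}\label{lem:converse}
If $W$ is $\A$-spoofable, every code with $N_\A\ge2$ has $P_e\ge1/6$.
\end{lemma}
\begin{proof}
Let $V(z|x,x',y)$ be the common value in \eqref{eq:spoof}. Draw $I,J\in\cM_\A$ and $K\in\cM_\B$ independently and uniformly, and let $\vZ\sim V^n(\cdot|\vc_I,\vc_J,\vc_K)$. By the first expression in \eqref{eq:spoof}, the pair $(I,\vZ)$ is distributed as if $\A$ sent $\vc_I$ and $\B$ sent a word drawn from $Q^n(\cdot|\vc_J,\vc_K)$. This attack is independent of $I$, so $\mathbb P(\phi(\vZ)\notin\cG_\A(I))\le P_e$. In the same way, the second and third expressions give $\mathbb P(\phi(\vZ)\notin\cG_\A(J))\le P_e$ and $\mathbb P(\phi(\vZ)\notin\cG_\B(K))\le P_e$. If $I\ne J$, then $\cG_\A(I)\cap\cG_\A(J)\cap\cG_\B(K)=\emptyset$, so one of these three events occurs. Hence $3P_e\ge\mathbb P(I\ne J)\ge1/2$.
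\end{proof}

For achievability, we first restate the hypothesis in terms of the sets \eqref{eq:sets}.

\begin{lemma}\label{lem:empty}
If $W$ is not $\A$-spoofable, then $\cK_1\cap\cK_2\cap\cK_3=\emptyset$.
\end{lemma}
\begin{proof}
Suppose that $P$ has all three forms in \eqref{eq:sets}. Summing them over $z$ shows that $P(x,x',y)$ depends on none of $x$, $x'$, $y$, so it is uniform. Dividing by it gives
\[
P(z|x,x',y)=\sum_{s}\mu_1(s|x',y)W(z|x,s)=\sum_{s}\mu_2(s|x,y)W(z|x',s)=\sum_{s}\mu_3(s|x,x')W(z|s,y).
\]
Set
\[
Q(s|x,y)=\tfrac12\big[\mu_1(s|x,y)+\mu_2(s|x,y)\big],\qquad
Q'(s|x,x')=\tfrac12\big[\mu_3(s|x,x')+\mu_3(s|x',x)\big].
\]
Then each expression in \eqref{eq:spoof} equals $\frac12[P(z|x,x',y)+P(z|x',x,y)]$, so $W$ is $\A$-spoofable.
\end{proof}

\begin{lemma}\label{lem:achievability}
If $W$ is not spoofable, there is $R_0>0$ such that every pair in $(0,R_0)^2$ is achievable.
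\end{lemma}
\begin{proof}
By Lemma~\ref{lem:empty}, the continuous function $P\mapsto\max_r d(P,\cK_r)$ is positive on the compact set of all distributions. It therefore has a positive minimum. The same holds for the sets attached to $\B$-triples. Let $\delta\in(0,1]$ be the smaller of the two minima. Then, for triples of either kind,
\begin{equation}\label{eq:gap}
(m_1,m_2,m_3)\text{ strikes out }m_r\quad\Longrightarrow\quad d\big(\hP_{\vc_{m_1},\vc_{m_2},\vc_{m_3},\vz},\cK_r\big)\ge\delta .
\end{equation}
Put $\gamma=\delta/(2q)$ and $R_0=\gamma^4/(12q^{12})$. Fix $R_\A,R_\B\in(0,R_0)$, and let $N_\A=\lfloor2^{nR_\A}\rfloor$ and $N_\B=\lfloor2^{nR_\B}\rfloor$. Then $Ne^{-nR_0}\to0$.

\smallskip\noindent\emph{Encoding and decoding.}
For all large $n$, Lemma~\ref{lem:codebook} provides a codebook in which no word $\gamma$-exposes more than $6q/\gamma^2$ messages. We use it with the decoder \eqref{eq:decoder}.

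\smallskip\noindent\emph{Error analysis.}
Suppose that $\B$ sends $\vs\in\cY^n$ and that $\A$ sends a message $i$ which $\vs$ does not $\gamma$-expose. Let $\vZ$ be the output; the channel is now the only source of randomness. Fix a triple of either kind that contains $i$, and call its other members $k$ and $l$. List the coordinate of $i$ first, which does not affect distances. Whatever the position of $i$ in the triple, the set $\cK$ attached to that position then consists of the distributions
\[
P_\mu(x,b,b',z)=\frac1{|\cX|}\sum_{s\in\cY}\mu(b,b',s)W(z|x,s),
\]
where $\mu$ is any distribution on $\cA_k\times\cA_l\times\cY$. The empirical distribution $\hP=\hP_{\vc_i,\vc_k,\vc_l,\vZ}$ has mean
\[
\mathbb E\hP(x,b,b',z)=\sum_{s\in\cY}\hP_{\vc_i,\vc_k,\vc_l,\vs}(x,b,b',s)W(z|x,s).
\]
Take $\mu=\hP_{\vc_k,\vc_l,\vs}$ and compare the two sums term by term. Since $i$ is not exposed,
\[
d(\mathbb E\hP,\cK)\le\|\mathbb E\hP-P_\mu\|_\infty\le q\gamma=\delta/2 .
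\]
By \eqref{eq:gap}, the triple strikes out $i$ only if $\|\hP-\mathbb E\hP\|_\infty\ge\delta/2$. Each of the at most $q^3|\cZ|$ entries of $\hP$ is an average of $n$ independent indicators. By \eqref{eq:hoeffding}, this event has probability at most $2q^3|\cZ|e^{-n\delta^2/2}$.

Fewer than $N^2$ triples contain $i$, and an error requires one of them to strike it out. Counting every exposed message as an error, we obtain
\[
\PmalB\le\frac{6q}{\gamma^2N_\A}+2q^3|\cZ|\,N^2e^{-n\delta^2/2}.
\]
Both terms tend to zero, because $R_\A>0$ and $2R_0\le\delta^2/2$. Interchanging the users gives $\PmalA\to0$, and then \eqref{eq:honest} gives $P_e\to0$.
\end{proof}

Lemmas~\ref{lem:converse} and~\ref{lem:achievability} together give Theorem~\ref{thm:main}.

\section{Codebook for Theorem~\ref{thm:main}}\label{app:codebook}
\begin{lemma}\label{lem:codebook}
Let $\gamma>0$ and $R_0=\gamma^4/(12q^{12})$. If $2(qNe^{-nR_0})^6<1$, there are codewords $\vc_m\in\cA_m^n$, $m\in\cM$, such that no $\vs\in\cX^n\cup\cY^n$ $\gamma$-exposes more than $6q/\gamma^2$ messages.
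\end{lemma}
\begin{proof}
\emph{Choice of codewords.}
Call a codebook \emph{balanced} if, for every non-empty set of at most six messages, the joint empirical distribution of their codewords is within $\gamma^2/2$ of uniform in $\ell_1$ distance. Choose all letters of all codewords independently and uniformly. There are at most $N^6$ such sets, and each empirical distribution has at most $q^6$ entries. By \eqref{eq:hoeffding}, a given entry differs from its uniform value by $\gamma^2/(2q^6)$ or more with probability at most $2e^{-6nR_0}$. By the union bound and the hypothesis, a balanced codebook exists. We show that every balanced codebook has the required property.

\smallskip\noindent\emph{Counting exposed messages.}
Fix $\vs$, and equip $\mathbb R^n$ with the inner product $\langle\vu,\vv\rangle=\frac1n\sum_t\vu(t)\vv(t)$. For each exposed message $m$, choose messages $k_m,l_m\ne m$ and an entry $(a_m,b_m,b'_m,\sigma_m)$ at which the two distributions in \eqref{eq:exposed} differ by more than $\gamma$. Fix a letter $\sigma$, let $\cL$ be the set of exposed messages with $\sigma_m=\sigma$, and put $L=|\cL|$. There are at most $q$ choices of $\sigma$, so it suffices to show that $L\le6/\gamma^2$.

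Define vectors $\vu$ and $\vv_m$, $m\in\cL$, with entries in $[-1,1]$ by
\[
\vu(t)=\ind{\vs(t)=\sigma},\qquad
\vv_m(t)=\pm\Big(\ind{\vc_m(t)=a_m}-\frac1{|\cA_m|}\Big)\,\ind{\vc_{k_m}(t)=b_m,\ \vc_{l_m}(t)=b'_m}.
\]
Up to sign, $\langle\vu,\vv_m\rangle$ is the difference between the two distributions at the chosen entry. Choose the sign of $\vv_m$ so that $\langle\vu,\vv_m\rangle>\gamma$.

Let $m,m'\in\cL$ with $m'\notin\{m,k_m,l_m\}$. The product $\vv_m(t)\vv_{m'}(t)$ is a fixed function, bounded by $1$ in absolute value, of the $t$-th letters of at most six codewords. The letter $\vc_{m'}(t)$ enters it only through the factor $\ind{\vc_{m'}(t)=a_{m'}}-1/|\cA_{m'}|$, so the function has mean zero under the uniform distribution. Its mean under the empirical distribution is $\langle\vv_m,\vv_{m'}\rangle$, which is therefore at most $\gamma^2/2$ by balance. For each $m$ there are at most three other choices of $m'$, and for these $\langle\vv_m,\vv_{m'}\rangle\le1$. Since $\langle\vu,\vu\rangle\le1$, the Cauchy--Schwarz inequality gives
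\[
L^2\gamma^2\le\Big\langle\vu,\sum_{m\in\cL}\vv_m\Big\rangle^2\le\sum_{m,m'\in\cL}\langle\vv_m,\vv_{m'}\rangle\le3L+\frac{L^2\gamma^2}{2}.
\]
Hence $L\le6/\gamma^2$.
\end{proof}

\end{document}
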